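\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\phi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title[Optimal conditions for intrinsic ultracontractivity]{Optimal Growth
Conditions for Intrinsic Ultracontractivity of Feynman-Kac Semigroups of
Symmetric Jump Processes}
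\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a symmetric jump process on $\R^d$ whose jump kernel lies between
multiples of $|x-y|^{-d-\alpha_1}$ and $|x-y|^{-d-\alpha_2}$ for $|x-y|\le1$,
and whose larger jumps have bounded intensity. Chen and Wang proved that the
Feynman-Kac semigroup of a polynomially bounded potential $V$ is intrinsically
ultracontractive if $V(x)\ge c|x|\log^\theta|x|$ with $\theta>2$. We determine
all non-decreasing functions $W$ for which $V(x)\ge W(|x|)$ guarantees this
property. If $\alpha_1=\alpha_2$, the necessary and sufficient condition is
$$\int^\infty\frac{dr}{W(r)}<\infty\quad\text{and}\quad
\frac{W(r)}{r\log r}\to\infty,$$
so the optimal range is $\theta>1$. If $\alpha_1<\alpha_2$, it is
$\int^\infty W(r)^{-1}\log r\,dr<\infty$, so the range $\theta>2$ cannot be
enlarged. When the large jumps have intensity comparable to
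$e^{-|x-y|^\gamma}$, $\gamma\in(1,\infty]$, and $V(x)\asymp W(|x|)$, we
characterize intrinsic ultracontractivity for all $\alpha_1\le\alpha_2$ and find
the exact logarithmic asymptotics of the ground state.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Setting and assumptions}
We work in the framework of Chen and Wang \cite{CW}. Let $J\ge0$ be a symmetric
Borel function on $\R^d\times\R^d$ such that, for some
$0<\alpha_1\le\alpha_2<2$ and $c_1,c_2>0$,
\begin{gather}
c_1|x-y|^{-d-\alpha_1}\le J(x,y)\le c_2|x-y|^{-d-\alpha_2},\qquad
0<|x-y|\le1,\label{J1}\\
\sup_{x}\int_{\{|x-y|>1\}}J(x,y)\,dy<\infty.\label{J2}
\end{gather}
In \cite{CW} the cut-off is any $\kappa>0$; a dilation reduces it to $1$. Let
$X$ be the Hunt process of the Dirichlet form on $L^2(\R^d;dx)$ obtained by
closing
$$\mathcal E(f,f)=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy,\qquad
f\in C_c^1(\R^d).$$
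Let $V\ge0$ be a locally bounded Borel function. Besides \eqref{J1} and
\eqref{J2}, we always assume the following.
\begin{itemize}
\item[{\bf(A1)}] \emph{$X$ can start from every point and has a transition
density $p(t,x,y)$, continuous in $(x,y)$, with $0<p(t,x,y)\le c_t$.}
\item[{\bf(A2)}] \emph{The set $\{V\le r\}$ has finite Lebesgue measure for
every $r>0$.}
\end{itemize}
Write $e_q(t)=\exp(-\int_0^tq(X_s)\,ds)$, and define the Feynman-Kac semigroup
by
$$T_t^Vf(x)=\Ee^x[e_V(t)f(X_t)].$$
By \cite[Section 1.1]{CW}, $T_t^V$ is compact and has a symmetric kernel
$p^V\le p$. Its ground state $\phi$, which satisfies
$T_t^V\phi=e^{-\lambda_1t}\phi$ with $\lambda_1>0$, is bounded, continuous and
strictly positive. We normalize it by $\sup\phi=1$.

\subsection{Main results}
Following Davies and Simon \cite{DS}, $(T_t^V)_{t\ge0}$ is called
\emph{intrinsically ultracontractive} if for every $t>0$ there is $C_t$ such that
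\begin{equation}\label{IU}
p^V(t,x,y)\le C_t\phi(x)\phi(y),\qquad x,y\in\R^d.
\end{equation}

For L\'evy processes whose jump density $\nu$ decays at most exponentially, this
property was studied in \cite{KS,KK,KL,KKL}. For regular potentials the
criterion found there is $V/|\log\nu|\to\infty$. Those methods exclude jumps of
finite range and kernels with superexponential decay. Chen and Wang
\cite[Theorem 1.3]{CW} treated the whole class \eqref{J1}--\eqref{J2} by super
Poincar\'e inequalities. They proved intrinsic ultracontractivity when
\begin{equation}\label{CWcond}
c|x|\log^\theta|x|\le V(x)\le|x|^N\quad\text{for large }|x|,
\end{equation}
with $\theta>2$, and showed that it can fail for $V(x)=|x|$. Later papers
concern jumps of infinite range \cite{CW2,KSch}, unbounded open sets \cite{CKW},
and non-matching ground state bounds for processes with singular jump measures
\cite{KRS}. We know of no improvement of the condition $\theta>2$ for this class.

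We find the optimal condition. It depends on whether $\alpha_1=\alpha_2$.

\subsubsection{\bf Potentials tending to infinity}
From now on $W:[0,\infty)\to(0,\infty)$ is non-decreasing and unbounded, and
$W(r)\le r^b$ for some $b\ge1$ and all large $r$. Fix $d\ge1$ and
$\alpha_1\le\alpha_2$. Call $W$ \emph{admissible} if $(T_t^V)_{t\ge0}$ is
intrinsically ultracontractive for every $J$ as above with these exponents, and
every $V$ such that, for some $N$,
\begin{equation}\label{VW}
W(|x|)\le V(x)\le|x|^N\quad\text{for large }|x|.
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\alpha_1=\alpha_2$, then $W$ is admissible if and only if
\begin{equation}\label{test1}
\int^\infty\frac{dr}{W(r)}<\infty\quad\text{and}\quad
\lim_{r\to\infty}\frac{W(r)}{r\log r}=\infty.
\end{equation}
\item If $\alpha_1<\alpha_2$, then $W$ is admissible if and only if
\begin{equation}\label{test2}
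\int^\infty\frac{\log r}{W(r)}\,dr<\infty.
\end{equation}
When \eqref{test2} fails, there are a rotationally invariant L\'evy process
satisfying \eqref{J1}, with no jumps longer than $1$, and a radial $V$
satisfying \eqref{VW}, for which \eqref{IU} fails at every $t>0$.
\end{enumerate}
In particular, the exact range of exponents for which \eqref{CWcond} is
sufficient is $\theta>1$ if $\alpha_1=\alpha_2$, and $\theta>2$ if
$\alpha_1<\alpha_2$.
\end{theorem}

For potentials comparable to a monotone radial function we can say more. Let
$\gamma\in(1,\infty]$. Put $j(z)=e^{-|z|^\gamma}$ if $\gamma<\infty$, and
$j(z)=\I_{\{|z|\le1\}}$, $1/\gamma=0$ if $\gamma=\infty$. Define
$$H(u)=\int_{\R^d}e^{uz_1}j(z)\,dz,\qquad
\xi(\lambda)=\inf\{u\ge0:H(u)\ge\lambda\}.$$

\begin{theorem}\label{radial}
Let $\alpha_1\le\alpha_2$ be arbitrary and let $J(x,y)\asymp j(x-y)$ for
$|x-y|>1$. Suppose that $V(x)\asymp W(|x|)$ for large $|x|$, and that
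$W(r)\ge r^a$ for some $a>0$ and all large $r$.
\begin{enumerate}
\item As $|x|\to\infty$,
$$\log\frac1{\phi(x)}=\int_0^{|x|}\xi(W(s))\,ds+
O\big(|x|\log^{-1/\gamma}|x|\big).$$
\item $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive if and only if
\begin{equation}\label{test3}
\int^\infty\frac{dr}{W(r)\log^{1/\gamma}r}<\infty\quad\text{and}\quad
\lim_{r\to\infty}\frac{W(r)}{r\log^{1-1/\gamma}r}=\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Let $J$ be as in Theorem \ref{radial}. If $V(x)\asymp|x|\log^\theta|x|$ at
infinity, then intrinsic ultracontractivity holds if and only if
$\theta>1-1/\gamma$. If $V(x)=|x|^\theta$ with $\theta>0$, then
$$\log\frac1{\phi(x)}=
\begin{cases}
\theta|x|\log|x|+\frac{d+1}2|x|\log\log|x|+O(|x|),&\gamma=\infty,\\[2pt]
(\gamma+o(1))\big(\frac{\theta}{\gamma-1}\big)^{1-1/\gamma}
|x|\log^{1-1/\gamma}|x|,&\gamma<\infty.
\end{cases}$$
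\end{example}

\begin{remark}
(1) The sufficiency of \eqref{test2} is essentially contained in \cite{CW}. The
new parts of Theorem \ref{main} are assertion (1) and the counterexample in (2).

(2) For $V(x)=|x|^\theta$, \cite[Example 1.4]{CW} identifies the leading term of
$\log\phi$ when $\gamma=\infty$ and its order when $\gamma<\infty$. It requires
$\theta>1$ and an additional regularity assumption on $J$. Neither is needed
here.

(3) Let $\gamma=\infty$ and $V(x)\asymp|x|\log|x|\log\log|x|$. Then
$V/|\log\phi|\to\infty$, but the semigroup is not intrinsically
ultracontractive. So the analogue of the criterion of \cite{KL} is false for
jumps of finite range.

(4) The two thresholds have the following origin. The ground state process has
an ``action'' of order $R\log R$ to spend on passing from radius $2R$ to radius
$R$. If $\alpha_1=\alpha_2$, then in each time interval of order $1/W(R)$ it
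makes a step costing at least a multiple of $\log R$. If $\alpha_1<\alpha_2$, an
oscillating potential can force it to take $R\log R$ diffusive steps of bounded
cost.
\end{remark}

\subsubsection{\bf Potentials that need not tend to infinity}
The sufficiency in Theorem \ref{main}(1) is a special case of the next result.

\begin{theorem}\label{holes}
Let $\alpha_1=\alpha_2=\alpha$, let $W$ satisfy \eqref{test1}, and let
$V(x)\le|x|^N$ for large $|x|$. If, for some $C$ and all large $r$,
\begin{equation}\label{small}
\big|\{x:|x|\ge r,\ V(x)<W(r)\}\big|\le CW(r)^{-d/\alpha},
\end{equation}
then $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive.
\end{theorem}

For instance, let \eqref{CWcond} hold outside a set $A$, let $V=1$ on $A$, and
let $|A\setminus B(0,r)|\le Cr^{-d/\alpha}\log^{-\eta}r$. Theorem \ref{holes}
applies when $\theta>1$ and $\eta>d/\alpha$, in every dimension. The
corresponding part of \cite[Theorem 1.6]{CW} requires $\theta>2$,
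$\eta>2d/\alpha$ and $d>\alpha$.

\medskip
Section \ref{s2} relates intrinsic ultracontractivity to hitting times of the
ground state process. Section \ref{s3} estimates these times and the ground
state. The results above are proved in Section \ref{s4}, and an exit time bound
is proved in the Appendix.

\medskip
\noindent{\bf Notation.} Constants $c,C>0$ may change from line to line. We
write $f\asymp g$ if $cg\le f\le Cg$, and $\hat x=x/|x|$. For open $D$ let
$\tau_D=\inf\{t\ge0:X_t\notin D\}$ and
$$T_t^Df(x)=\Ee^x[e_V(t)f(X_t);t<\tau_D],\qquad G_Df=\int_0^\infty T_t^Df\,dt.$$
Put $\sigma_R=\inf\{t\ge0:|X_t|\le R\}$ and $m(R)=\inf_{|x|\le R}\phi(x)$. Under
$\Ee^x$, a quantity evaluated at an infinite stopping time is taken to be zero.

\section{Intrinsic Ultracontractivity and the Ground State Process}\label{s2}

The process $X$ is conservative \cite[Section 2]{BKK}. It satisfies the L\'evy
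system formula (see \cite{CK,BKK})
\begin{equation}\label{LS}
\Ee^x\sum_{s\le S}Z_sf(X_{s-},X_s)=
\Ee^x\int_0^SZ_s\int f(X_s,y)J(X_s,y)\,dy\,ds
\end{equation}
for stopping times $S$, continuous adapted $Z\ge0$, and $f\ge0$ vanishing on the
diagonal. By (A1) this holds for every $x$.

Since $e^{\lambda_1t}e_V(t)\phi(X_t)$ is a positive martingale, Doob's transform
defines a conservative strong Markov process $(X,\tP^x)$, the \emph{ground state
process}. For a stopping time $S$ and an $\mathcal F_S$-measurable $Z\ge0$,
\begin{equation}\label{doob}
\tE^x[Z;S<\infty]=\phi(x)^{-1}\Ee^x\big[Ze^{\lambda_1S}e_V(S)\phi(X_S)\big].
\end{equation}
Also, $e_V(t)\phi(X_t)$ is a supermartingale under $\Pp^x$.

Decomposing paths at the hitting times of nested sets is a familiar tool in this
subject; see \cite{BB,KS,Kw}. We use it in the following form.

\begin{theorem}\label{crit}
\begin{enumerate}
\item Write $\sigma^n=\sigma_{2^n}$. Let $\mu_n>0$ be non-decreasing and let
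$t_n>0$, with
$$\sum_nt_n<\infty,\qquad n+\log\frac1{m(2^{n+1})}=o(\mu_n).$$
Suppose that, for all large $n$,
\begin{align}
\tE^xe^{\mu_n\sigma^n}&\le e^{\mu_nt_n},&&|x|\le2^{n+1},\label{c1}\\
\Ee^x[e_V(s);\sigma^n>s]&\le2e^{-\mu_ns},&&x\in\R^d,\ s>0.\label{c2}
\end{align}
Then $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive.
\item If \eqref{IU} holds for one $t>0$, then $\sup_x\tE^x\sigma_R<\infty$ for
some $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $p^V(3t,x,y)\le c_tT_t^V1(x)T_t^V1(y)$, it suffices to show that
$T_t^V1\le C_t\phi$ for each $t>0$. Choose $n_1$ so large that \eqref{c1} and
\eqref{c2} hold for $n\ge n_1$ and $\sum_{k\ge n_1}t_k\le t/4$.

For $k\ge n\ge n_1$ and $|x|\le2^{k+1}$, Jensen's inequality gives
$\tE^xe^{\mu_n\sigma^k}\le e^{\mu_nt_k}$. For any starting point, $\sigma^k=0$
when $k$ is large. The strong Markov property at the times $\sigma^k$ therefore
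gives $\tE^xe^{\mu_n\sigma^n}\le e^{\mu_nt/4}$ for all $x$, and so
$$\tP^x(\sigma^n>t/2)\le e^{-\mu_nt/4}.$$
By \eqref{doob}, $\Ee^x[e_V(\sigma^n);A]\le\phi(x)\tP^x(A)/m(2^n)$ for
$A\in\mathcal F_{\sigma^n}$. Now write
$$T_t^V1(x)=\Ee^x[e_V(t);\sigma^{n_1}\le t]+
\sum_{n\ge n_1}\Ee^x[e_V(t);\sigma^{n+1}\le t<\sigma^n].$$
The first term is at most $\phi(x)/m(2^{n_1})$. In the $n$th summand, the event
$\{\sigma^{n+1}>t/2\}$ contributes at most
$\phi(x)e^{-\mu_nt/4}/m(2^{n+1})$. By the strong Markov property at
$\sigma^{n+1}$ and \eqref{c2}, its complement contributes at most
$2\phi(x)e^{-\mu_nt/2}/m(2^{n+1})$. The resulting series converges.

(2) For large $R$ and all $x$, we have
$\tP^x(|X_t|>R)\le e^{\lambda_1t}C_t\int_{|y|>R}\phi^2\,dy\le1/2$. Hence
$\tP^x(\sigma_R>kt)\le2^{-k}$ for all $k$.
\end{proof}

\section{Estimates for Non-local Dirichlet Forms}\label{s3}

\subsection{Lower bound for the ground state}
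The first lemma is proved in the Appendix.

\begin{lemma}\label{exit}
Let $\beta=\alpha_1$ if $\alpha_1=\alpha_2$, and $\beta=4$ otherwise. There is
$C_0$ such that
$$\Pp^x(\tau_{B(x,r)}\le t)\le C_0tr^{-\beta},\qquad
x\in\R^d,\ t>0,\ 0<r\le1.$$
Moreover, $p(t,x,y)\le Ct^{-d/\alpha_1}$ for $t\le1$.
\end{lemma}

For open $U$ we have $\phi(x)\ge\Ee^x[e_V(\tau_U)\phi(X_{\tau_U})]$. So
\eqref{LS} gives
\begin{equation}\label{step}
\phi(x)\ge G_U1(x)\inf_{z\in U}\int_{U^c}J(z,y)\phi(y)\,dy.
\end{equation}
If $\rho\le1$, $\lambda\ge2C_0\rho^{-\beta}$ and $V\le\lambda$ on
$U=B(x,\rho)$, then
\begin{equation}\label{green}
G_U1(x)\ge(e\lambda)^{-1}\Pp^x(\tau_U>1/\lambda)\ge(6\lambda)^{-1}.
\end{equation}
We deduce a crude bound of the type proved in \cite[Proposition 3.4]{CW}.

\begin{lemma}
Suppose that $V(x)\le|x|^N$ for large $|x|$. Then, for large $|x|$ and $r$,
\begin{gather}
\phi(x)\ge|x|^{-N-1}|E|\inf_E\phi\quad\text{for Borel }
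E\subset B(x,\tfrac78)\setminus B(x,\tfrac18),\label{chain}\\
\log(1/m(r))\le(2N+5)\,r\log r.\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{chain}, use \eqref{step} and \eqref{green} with $\rho=1/8$. Taking
$E=B(x-\frac34\hat x,\frac18)$ gives $m(r)\ge r^{-N-2}m(r-\frac12)$ for large
$r$. Iteration yields \eqref{crude}.
\end{proof}

\subsection{Exit times for kernels of fixed order}
In this subsection $\alpha_1=\alpha_2=\alpha$.

Estimates like the next one underlie the uniform boundary Harnack principle; see
\cite{BoKK} for stable processes and \cite{KK} for stable processes with a
potential. For measurable kernels without a potential, Cao and Chen \cite{CC}
obtained such an exit estimate by the box method of Bass and Burdzy. Our proof
is an iteration of the same kind.

\begin{lemma}\label{box}
There is $C$ such that, for every open $D$, $x_0\in D$, $0<r\le1/2$ and
$U=D\cap B(x_0,r)$,
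$$\Ee^{x_0}[e_V(\tau_U);X_{\tau_U}\in D]\le Cr^{-\alpha}G_U1(x_0).$$
\end{lemma}

\begin{proof}
By \eqref{LS} and \eqref{J1}, $\Ee^x\tau_U$ is bounded. For a constant $K$ to be
chosen, let
$$g(x)=\Ee^x[e_V(\tau_U);X_{\tau_U}\in D]-Kr^{-\alpha}G_U1(x).$$
Then $g\le1$, and $g=0$ outside $D$. For a stopping time $S\le\tau_U$,
\begin{equation}\label{dyn}
g(x)=\Ee^x[e_V(S)g(X_S)]-Kr^{-\alpha}I,\qquad
I:=\Ee^x\int_0^Se_V(s)\,ds.
\end{equation}
Put $r_k=2^{-k}r$ and $B_k=B(x_0,r_k)$. We show by induction that $g\le8^{-k}$
on $B_k$. This gives $g(x_0)\le0$, which is the assertion.

The case $k=0$ is clear. Assume the bound up to $k$ and let
$x\in B_{k+1}\cap D$. Take
$$S=\tau_{B(x,r_k/4)}\wedge\tau_D\wedge t,\qquad t=r_k^\alpha/(128C_0).$$
We split the expectation in \eqref{dyn} into three parts.

(a) $X_S\notin B_k$. Before $S$ the process stays in $B(x_0,3r_k/4)$. This ball
has distance at least $r_{i+1}/4$ from $B_i\setminus B_{i+1}$ for $i<k$, and at
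least $r/4$ from $B_0^c$. Also $\int_{|y-z|\ge s}J(z,y)\,dy\le Cs^{-\alpha}$ for
$s\le1$. By \eqref{LS}, this part is at most
$$CI\Big(r^{-\alpha}+\sum_{i<k}8^{-i}r_{i+1}^{-\alpha}\Big)\le C'r^{-\alpha}I,$$
with $C'$ independent of $k$.

(b) $X_S\in B_k$ and $S<t$. Either $g(X_S)=0$ or $S=\tau_{B(x,r_k/4)}$. By Lemma
\ref{exit}, this part is at most $8^{-k}C_0t(r_k/4)^{-\alpha}\le8^{-k-1}$.

(c) $X_S\in B_k$ and $S=t$. As $e_V$ is non-increasing, this part is at most
$8^{-k}I/t\le128C_0r^{-\alpha}I$.

With $K=C'+128C_0$, \eqref{dyn} gives $g(x)\le8^{-k-1}$.
\end{proof}

Next we bound a conditional lifetime by the unconditioned one. Finiteness of
conditional lifetimes of stable processes is well known \cite{CS}. What we need
is the exact order $1/\lambda$, without a factor $\log\lambda$, uniformly over
open sets.

\begin{lemma}\label{life}
There are $c,\lambda_*>0$ such that, if $\lambda\ge\lambda_*$ and $D$ is an open
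set of diameter at most $1$ with $G_D1\le1/\lambda$, then
$\tE^xe^{c\lambda\tau_D}\le2$ for all $x$.
\end{lemma}

\begin{proof}
Let $r=M\lambda^{-1/\alpha}$, where $M\ge1$ is fixed in Step 1. We take
$\lambda_*$ so large that $r\le1/2$. For $x\in D$ put
\begin{gather*}
D_x=D\cap B(x,r),\qquad u(x)=G_{D_x}1(x)\le1/\lambda,\\
w(x,y)=(r+|x-y|)^{-d-\alpha},\qquad f(x)=\int_Dw(x,y)\phi(y)\,dy.
\end{gather*}
The function $f$ lies between two positive constants on $D$. Since
$\int w(x,y)w(y,z)\,dy\le Cr^{-\alpha}w(x,z)$, we have
\begin{equation}\label{fprop}
f(z)\le Cf(x)\ \text{ if }|z-x|\le2r,\qquad
\int_Dw(x,y)f(y)\,dy\le Cr^{-\alpha}f(x).
\end{equation}

\emph{Step 1: $G_Df\le Cuf$ on $D$.} Let
$Qg(x)=\Ee^x[e_V(\tau_{D_x})g(X_{\tau_{D_x}});X_{\tau_{D_x}}\in D]$. For exits
into $B(x,2r)$ use Lemma \ref{box}. For the other exits use \eqref{LS} and the
bound $J(z,y)\le Cw(x,y)$, valid for $z\in D_x$ and $y\in D\setminus B(x,2r)$.
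Together with \eqref{fprop}, this gives
$$Qf\le Cr^{-\alpha}uf\le CM^{-\alpha}f,$$
with $C$ independent of $M$. Fix $M$ so that $CM^{-\alpha}\le1/2$. Let
$K=\sup_D(G_Df/f)<\infty$. By the strong Markov property,
$$G_Df\le Cuf+Q(G_Df)\le Cuf+KQf.$$
Hence $K\le C/\lambda+K/2$, that is, $K\le2C/\lambda$. Inserting this and
$Qf\le Cr^{-\alpha}uf$ in the last display proves the claim.

\emph{Step 2: $uf\le C\phi$ on $D$.} For $z\in D_x$ and $y\in D\setminus D_x$ we
have $J(z,y)\ge c_1w(x,y)$. So \eqref{step} gives
$$u(x)\int_{D\setminus D_x}w(x,y)\phi(y)\,dy\le C\phi(x).$$
For the integral over $D_x$, put
$$a=\frac1{2|B(0,r)|}\int_{D_x}\phi,\qquad A=\{y\in D_x:\phi(y)\ge a\},\qquad
U=D_x\setminus A.$$
The set $U$ is open and $\int_A\phi\ge a|B(0,r)|$. By \eqref{step},
$G_U1(x)\le Cr^\alpha\phi(x)/a$. By the supermartingale property,
$\Ee^x[e_V(\tau_U);X_{\tau_U}\in A]\le\phi(x)/a$. Therefore
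$$u(x)\le G_U1(x)+\lambda^{-1}\Ee^x[e_V(\tau_U);X_{\tau_U}\in A]
\le Cr^\alpha\phi(x)/a.$$
Since $\int_{D_x}w(x,y)\phi(y)\,dy\le Cr^{-\alpha}a$, the claim follows.

\emph{Step 3.} Let $J_0(x,y)$ equal $J(x,y)$ for $|x-y|\le1$ and
$|x-y|^{-d-\alpha}$ otherwise. By \cite[Theorem 1.1]{CK}, the heat kernel for
$J_0$ is at most $Ct(t^{1/\alpha}+|x-y|)^{-d-\alpha}$ when $t\le1$. Since $D$
has diameter at most $1$, the parts on $D$ of the forms for $J$ and $J_0$ differ
by the bounded potential $\int_{|y-x|>1}(J-J_0)(x,y)\,dy$. With $t=r^\alpha$ we
thus have $T_t^D\phi\le Ctf$ almost everywhere in $D$. The operator $G_D$ does
not charge null sets, so Steps 1 and 2 give
$$G_D\phi=\int_0^tT_s^D\phi\,ds+G_DT_t^D\phi\le t\phi+Ct\,G_Df
\le C_1\lambda^{-1}\phi .$$
Let $\mu=\lambda/(4C_1)$, and enlarge $\lambda_*$ so that $\mu\ge\lambda_1$. Then
$$\tE^x\int_0^{\tau_D}e^{\mu s}\,ds
\le\frac1{\phi(x)}\int_0^\infty e^{2\mu s}T_s^D\phi(x)\,ds
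=\frac1{\phi(x)}\sum_{k\ge0}(2\mu)^kG_D^{k+1}\phi(x)\le\frac{2C_1}\lambda .$$
Hence $\tE^xe^{\mu\tau_D}\le3/2$.
\end{proof}

The denominator $\log\lambda$ in the following bound is the source of the
improvement over \cite{CW}.

\begin{proposition}\label{gain}
There are $c,C,\lambda_*>0$ such that, if $\lambda\ge\lambda_*$ and $D$ is any
open set with $G_D1\le1/\lambda$, then
$$\log\tE^xe^{c\lambda\tau_D}\le
C\Big(1+\frac{\log(1/\phi(x))}{\log\lambda}\Big),\qquad x\in D.$$
\end{proposition}

\begin{proof}
Let $S_0=0$, and let $S_{k+1}$ be the first time $t\ge S_k$ at which
$X_t\notin D\cap B(X_{S_k},1/2)$. Put $A_k=\{X_{S_k}\in D\}=\{S_k<\tau_D\}$. By
Lemma \ref{life}, $\tE^xe^{\mu S_k}\le2^k$ with $\mu=c\lambda$. We may assume
$\mu\ge2\lambda_1$. By Lemma \ref{box},
$\Ee^x[e_V(S_k);A_k]\le(C/\lambda)^k\le\lambda^{-k/2}$. Hence, by \eqref{doob},
$$\tE^x[e^{-\lambda_1S_k};A_k]\le1\wedge\big(\lambda^{-k/2}/\phi(x)\big).$$
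The Cauchy-Schwarz inequality now gives
$$\tE^x[e^{\mu S_{k+1}/4};A_k]\le
2^{(k+1)/2}\Big(1\wedge\frac{\lambda^{-k/2}}{\phi(x)}\Big)^{1/2}.$$
Let $k_0=4\log(1/\phi(x))/\log\lambda$. If $\lambda\ge8^4$ and $k\ge k_0$, the
right side is at most $2^{1-k}$. In particular $\tP^x(A_k)\to0$, so almost surely
$\tau_D=S_{k+1}$ on $A_k$ for some $k$. Summing over $k$, we obtain
$\tE^xe^{\mu\tau_D/4}\le C2^{k_0/2}$.
\end{proof}

\subsection{Two-sided estimates for radial potentials}
In this subsection the assumptions of Theorem \ref{radial} hold. We use
exponential weights in the manner of Agmon \cite{Ag}.

Let $\ell(u)=(u/\gamma)^{1/(\gamma-1)}$, with $\ell\equiv1$ if $\gamma=\infty$.
For $\gamma<\infty$, the substitution $z=\ell y$ turns $uz_1-|z|^\gamma$ into
$\ell^\gamma(\gamma y_1-|y|^\gamma)$, whose only maximum is at
$y=\mathbf e_1=(1,0,\dots,0)$. By Laplace's method, for every
$\gamma\in(1,\infty]$ and as $u\to\infty$,
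\begin{equation}\label{laplace}
(\log H)'(u)\sim\ell(u),\qquad
\int_{\{|z-\ell\mathbf e_1|\le\ell/4\}}e^{uz_1}j(z)\,dz\sim H(u).
\end{equation}
Moreover $\log H(u)\sim(\gamma-1)\ell(u)^\gamma$ if $\gamma<\infty$, and
$H(u)\asymp u^{-(d+1)/2}e^u$ if $\gamma=\infty$. Thus, as $\lambda\to\infty$,
\begin{equation}\label{xi}
\xi(\lambda)=
\begin{cases}
\log\lambda+\frac{d+1}2\log\log\lambda+O(1),&\gamma=\infty,\\
(\gamma+o(1))\big(\frac{\log\lambda}{\gamma-1}\big)^{1-1/\gamma},&\gamma<\infty,
\end{cases}
\qquad \lambda\xi'(\lambda)\asymp\log^{-1/\gamma}\lambda .
\end{equation}
Put
$$F(r)=\int_0^r\xi(W(s))\,ds,\qquad\Theta(r)=r\log^{-1/\gamma}r.$$
Since $\log W(r)\asymp\log r$, we have $F(r)\asymp\Theta(r)\log r$. If $A>0$ and
$h$ is measurable with $|h(s)|\le1+\sqrt s$ and $s+h(s)\ge0$, then
\begin{equation}\label{robust}
\int_0^r\xi\big(AW(s+h(s))\big)\,ds=F(r)+O(\Theta(r)).
\end{equation}
Indeed, by \eqref{xi} the factor $A$ changes the integrand by
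$O(\log^{-1/\gamma}s)$. By monotonicity, the shift changes the integral by
$O(\sqrt r\log r)$.

\begin{lemma}\label{super}
There are $c_*,\lambda_*,C>0$ with the following property. Let $\Lambda>0$ be
non-decreasing on $[0,\infty)$, let $\Lambda(R)\ge\lambda_*$, and let $q$ be a
locally bounded Borel function with $q(y)\ge\Lambda(|y|+1)$ for $|y|>R$. Then
$\psi_\Lambda(x):=\exp(-\int_0^{|x|}\xi(c_*\Lambda(s))\,ds)$ satisfies
$$\Ee^x[e_q(\sigma_R)\psi_\Lambda(X_{\sigma_R})]\le C\psi_\Lambda(x),
\qquad x\in\R^d.$$
\end{lemma}

\begin{proof}
Write $\psi=\psi_\Lambda$ and let $|x|>R$. Put $\lambda=\Lambda(|x|)$,
$u=\xi(c_*\lambda)$ and $\rho=1/u$, which is at most $1/2$ if $\lambda_*$ is
large. Let $\tau$ be the exit time from $U=B(x,\rho)\cap\{|y|>R\}$. On $U$ we
have $q\ge\lambda$. By convexity,
$$\psi(y)\le\psi(x)e^{-u\langle\hat x,y-x\rangle},\qquad y\in\R^d.$$
For every $z$,
$$\int_{|v|\ge\rho}J(z,z+v)e^{-u\langle\hat x,v\rangle}\,dv
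\le Cu^{\alpha_2}e^{u/2}+CH(u)\le CH(u)=Cc_*\lambda,$$
as one sees by splitting at $|v|=1/2$ and using $H(u)\ge ce^{3u/4}$. So, by
\eqref{LS}, we can fix $c_*$ such that
$$\Ee^x[e_q(\tau)\psi(X_\tau);X_\tau\notin B(x,2\rho)]\le\psi(x)/4.$$
On $B(x,2\rho)$ we have $\psi\le e^2\psi(x)$. If $|X_\tau|>R$, then
$\tau=\tau_{B(x,\rho)}$. Lemma \ref{exit} gives
$\Ee^xe^{-\lambda\tau_{B(x,\rho)}}\le C_0u^\beta/\lambda$, which is at most
$e^{-2}/4$ if $\lambda_*$ is large. Therefore
$$\Ee^x[e_q(\tau)\psi(X_\tau);|X_\tau|>R]\le\tfrac12\psi(x),\qquad
\Ee^x[e_q(\tau)\psi(X_\tau);|X_\tau|\le R]\le(e^2+1)\psi(x).$$
Iterate these exit times. On $\{\sigma_R<\infty\}$ the path is c\`adl\`ag on
$[0,\sigma_R]$ and the radii $\rho$ along it are bounded below. So $\sigma_R$ is
reached in finitely many steps, and a geometric series gives the assertion.
\end{proof}

\begin{proposition}\label{two}
We have $\log(1/\phi(x))=F(|x|)+O(\Theta(|x|))$. Moreover, for large $R$,
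\begin{align}
\tE^xe^{cW(R)\sigma_R}&\le e^{C\Theta(R)},&&|x|\le2R,\label{fast}\\
\tE^x\sigma_{R/2}&\ge c\,\Theta(R)/W(R),&&3R/4\le|x|\le R.\label{slow}
\end{align}
\end{proposition}

\begin{proof}
\emph{Lower bound for $\phi$.} Let
$\Psi(r)=\exp(-\int_0^r\xi(AW(s+\sqrt s))\,ds)$, with $A$ chosen below. Let
$r=|x|$ be large, and suppose that $\phi(y)\ge c_0\Psi(|y|)$ for
$|y|\le r-1/2$. Put $u=\xi(AW(r+1))$, $\ell=\ell(u)$ and $\rho=1/u$. Both $u$ and
$\ell$ are $O(\log r)$.

Take $z\in B(x,\rho)$ and $v$ with $|v+\ell\hat x|\le\ell/4$, and let
$s=-\langle\hat x,v\rangle\in[3\ell/4,5\ell/4]$. Then $z+v\notin B(x,\rho)$ and
$$|z+v|\le\rho+r-s+|v|^2/(2r)\le r-s+2\rho\le r-1/2.$$
On $[r-2\ell,r]$ the integrand defining $\Psi$ is at least $u$. Hence
$\phi(z+v)\ge c_0\Psi(r)e^{us-2}$. Also $J(z,z+v)\ge cj(v)$, and
$V\le CW(r+1)$ on $B(x,\rho)$. By \eqref{step}, \eqref{green} and
\eqref{laplace},
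$$\phi(x)\ge\frac{c'H(u)}{W(r+1)}\,c_0\Psi(r)=c'A\,c_0\Psi(r),$$
with $c'$ independent of $A$. Take $A=1/c'$. Let $r_0$ be so large that this
argument applies for $r\ge r_0$, and let $c_0=m(r_0)$. Induction in steps of
length $1/2$ gives $\phi(x)\ge c_0\Psi(|x|)$ everywhere. By \eqref{robust}, this
is the required lower bound.

\emph{Upper bound for $\phi$, and \eqref{fast}.} Choose $c_3>0$ and $R_0>1$ such
that $V(y)\ge3c_3W(|y|)$ and $c_3W(|y|)\ge\lambda_1\vee\lambda_*$ for
$|y|\ge R_0-1$. Let $\Lambda(s)=c_3W((s-1)^+)$ and $\psi=\psi_\Lambda$. By
\eqref{robust}, $\log(1/\psi(x))=F(|x|)+O(\Theta(|x|))$.

Let $R\ge R_0$. Since $\tP^x(\sigma_R>s)\le e^{-\lambda_1s}/\phi(x)$, the time
$\sigma_R$ is $\tP^x$-a.s.\ finite. By \eqref{doob} and Lemma \ref{super} with
$q=V-\lambda_1-c_3W(R)$,
$$1\le\tE^xe^{c_3W(R)\sigma_R}\le
C\,\frac{\psi(x)}{\phi(x)}\sup_{|y|\le R}\frac{\phi(y)}{\psi(y)}.$$
The choice $R=R_0$ gives $\phi\le C\psi$, which is the upper bound. The lower
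bound for $\phi$ gives $\psi/\phi\le e^{C\Theta(R)}$ for $|x|\le2R$ and large
$R$. So \eqref{fast} follows from the same display.

\emph{Proof of \eqref{slow}.} For $K>c_3$ let
$\Lambda_1=\Lambda+KW(R)\I_{(R/2,\infty)}$. Then $\psi_{\Lambda_1}=\psi$ on
$\{|y|\le R/2\}$. For $s\in(R/2,R]$ and $R$ large depending on $K$, \eqref{xi}
gives
$$\xi(c_*\Lambda_1(s))-\xi(c_*\Lambda(s))\ge
\xi(c_*KW(R))-\xi(c_*c_3W(R))\ge c\log(K/c_3)\log^{-1/\gamma}R,$$
with $c$ independent of $K$. Apply Lemma \ref{super} with $\Lambda_1$, radius
$R/2$ and $q=V-\lambda_1+KW(R)$. For $3R/4\le|x|\le R$ we get
$$\tE^xe^{-KW(R)\sigma_{R/2}}\le C\frac{\psi_{\Lambda_1}(x)}{\phi(x)}
\le\exp\Big(\big(C-\tfrac c4\log(K/c_3)\big)\Theta(R)\Big).$$
Fix $K$ so that the right side is at most $e^{-\Theta(R)}$. Jensen's inequality
gives \eqref{slow}.
\end{proof}

\section{Proofs of the Theorems and the Example}\label{s4}

\begin{proof}[Proof of Theorem \ref{holes}]
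Let $r$ be large, $D=\{|y|>r\}$, and let $A$ be the set in \eqref{small}. Put
$t=K/W(r)\le1$ and $Z=\int_{t/2}^t\I_A(X_s)\,ds$. By Lemma \ref{exit},
$$\Ee^xZ\le Ct\cdot t^{-d/\alpha}|A|\le CK^{-d/\alpha}t\le t/16$$
for a fixed large $K\ge8$. So $\Pp^x(Z>t/4)\le1/4$. On $\{Z\le t/4,\ t<\tau_D\}$
we have $e_V(t)\le e^{-K/4}\le1/4$. Thus $T_t^D1\le1/2$, and consequently
$$T_s^D1\le2\cdot2^{-s/t},\qquad G_D1\le2t=2K/W(r).$$
Take $r=2^n$. The first bound gives \eqref{c2} with $\mu_n=cW(2^n)$. By
\eqref{crude}, $\log(1/m(2^{n+1}))\le Cn2^n$. By \eqref{test1},
$\log W(2^n)\ge cn$. So, after decreasing $c$, Proposition \ref{gain} gives
\eqref{c1} with $t_n=C2^n/W(2^n)$. The two conditions in \eqref{test1} imply
$\sum t_n<\infty$ and $n2^n=o(\mu_n)$, and Theorem \ref{crit}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial} and Example \ref{ex}]
Assertion (1) is part of Proposition \ref{two}. By monotonicity of $W$, the first
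condition in \eqref{test3} is equivalent to
\begin{equation}\label{sum}
\sum_n\Theta(2^n)/W(2^n)<\infty.
\end{equation}

Suppose that \eqref{test3} holds. Take $\mu_n=cW(2^n)$ with $c$ small, and
$t_n=C\Theta(2^n)/W(2^n)$. Then \eqref{c1} follows from \eqref{fast}, and
\eqref{c2} from $V\ge\mu_n$ on $\{|y|>2^n\}$. By (1),
$\log(1/m(2^{n+1}))\le C2^nn^{1-1/\gamma}=o(\mu_n)$. So Theorem \ref{crit}(1)
applies.

Conversely, suppose that \eqref{IU} holds for all $t$. For $t\le1/(2C_0)$ and
large $|x|$, Lemma \ref{exit} and (1) give
$$\tfrac12e^{-CtW(|x|+1)}\le T_t^V\I_{B(x,1)}(x)\le C_t'\phi(x)
\le C_t'\exp\big(-c|x|\log^{1-1/\gamma}|x|\big).$$
Here $c,C$ do not depend on $t$. Letting $|x|\to\infty$ and then $t\to0$, we
obtain the second condition in \eqref{test3}.

By Theorem \ref{crit}(2), $T:=\sup_x\tE^x\sigma_{R_*}<\infty$ for some $R_*$. For
$|x|>R\ge R_*$, \eqref{LS} and \eqref{doob} give
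$$\tP^x\big(|X_{\sigma_R}|<\tfrac34R\big)\le
T\sup_{|z|>R}\frac1{\phi(z)}\int_{|y-z|\ge|z|/4}J(z,y)\,dy.$$
By (1), and because $\gamma>1$, the right side is at most $1/2$ for large $R$.
The strong Markov property and \eqref{slow} then give
$$\tE^x[\sigma_{R/2}-\sigma_R]\ge c\,\Theta(R)/W(R),\qquad|x|>R.$$
Sum over large $R=2^n<|x|$ and let $|x|\to\infty$. The left sides add up to at
most $T$, so \eqref{sum} holds.

Example \ref{ex} follows from the theorem and \eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Sufficiency follows from Theorem \ref{holes}, since the set in \eqref{small} is
empty for large $r$. Conversely, let $W$ be admissible. Apply Theorem
\ref{radial} with $\gamma=\infty$ to the truncated $\alpha_1$-stable process and
$V(x)=W(|x|)\vee|x|$. It shows that $W(r)\vee r$ satisfies \eqref{test1}. The
second condition in \eqref{test1} forces $W(r)\vee r=W(r)$ for large $r$.
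\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that \eqref{test2} and \eqref{VW} hold, and let $\mu_n=W(2^n)/2$. For
large $n$ we have $V\ge\mu_n+\lambda_1$ on $\{|y|>2^n\}$. Hence \eqref{c2} holds,
$\sigma^n<\infty$ $\tP^x$-a.s., and $\tE^xe^{\mu_n\sigma^n}\le1/\phi(x)$. By
\eqref{crude}, \eqref{c1} holds with $t_n=Cn2^n/W(2^n)$. By \eqref{test2},
$\sum t_n<\infty$, and in particular $n2^n=o(\mu_n)$. So Theorem \ref{crit}(1)
applies.

Now suppose that \eqref{test2} fails. By monotonicity it also fails for
$W(r)\vee r$. So we may assume that $r\le W(r)\le r^b$ for large $r$. Fix
$\alpha_1<b_1<b_2<\alpha_2$ and put
$$\eta=\tfrac12(1-\alpha_1/b_1),\qquad Q=2\alpha_2/\alpha_1.$$
The construction uses three more constants $N>b$, $\delta>0$ and $M\ge4$. They
are fixed in Steps 4 and 5 in terms of $d,b,b_1,\eta$ only. Let $R_n=M^n$. Then
\begin{equation}\label{div}
\sum_n\frac{R_n\log R_n}{W(R_n)}=\infty.
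\end{equation}

\emph{Step 1: the process.} For $s\ge1$ let $\eps_k=\exp(-sQ^k)$, $k\ge1$. Call
$n$ \emph{active} if $\eps_k^{-b_1}\le W(R_n)\le\eps_k^{-b_2}$ for some $k$. Such
a $k$ is unique, since $b_2/b_1<Q$. As $s$ runs through finitely many powers of
$b_2/b_1$, the intervals $[b_1sQ^k,b_2sQ^k]$ cover a half-line. So we can fix $s$
such that \eqref{div} still diverges when restricted to active $n$.

Let $X$ be the symmetric pure jump L\'evy process with L\'evy density
$$\nu(z)=|z|^{-d-\alpha_1}\I_{\{|z|\le1\}}+
\sum_{k\ge1}\eps_k^{-d-\alpha_2}\I_{\{|z|\le\eps_k\}}.$$
Since $\eps_1<1/4$ and $\eps_{k+1}\le\eps_k/4$, the kernel $J(x,y)=\nu(x-y)$
satisfies \eqref{J1}. It vanishes for $|x-y|>1$. The characteristic exponent is
at least $c|\zeta|^{\alpha_1}$ for large $\zeta$, so (A1) holds.

Below, $n$ is large and active, $k$ is the corresponding index, and limits are
taken as $n\to\infty$. Put
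$$\lambda=W(R_n),\qquad\eps=\eps_k,\qquad
\ell=(\eps^{2-\alpha_2}/\lambda)^{1/2},\qquad h=\ell/10,\qquad
A=\lambda\ell^{-(d+1)/2}.$$
Then $\eps/\ell\le\eps^{(\alpha_2-b_2)/2}\to0$ and
$\lambda^{-1/b_1}\le\eps\le\ell\le\lambda^{-1/2}$. Write $\nu=\nu'+\nu''$, where
$\nu'$ is the part of the sum with indices at least $k$. Then $\nu'$ is supported
in $\{|z|\le\eps\}$ and, with $c_d=\int_{|z|\le1}|z|^2\,dz$,
\begin{equation}\label{nu}
\begin{gathered}
\int|z|^2\nu'(z)\,dz=(c_d+o(1))\lambda\ell^2,\\
\int\Big(1\wedge\frac{|z|^2}{\ell^2}\Big)\nu''(z)\,dz
\le C\big(\ell^{-\alpha_1}+\eps^{-\alpha_2/Q}\big)
\le C\eps^{-\alpha_1}\le C\lambda^{1-2\eta}.
\end{gathered}
\end{equation}
Hence the characteristic exponent of $(\ell^{-1}X_{t/\lambda})_{t\ge0}$ converges
to $c_d|\zeta|^2/(2d)$. For L\'evy processes this implies convergence in law on
path space \cite[Corollary VII.3.6]{JS}, here to a non-degenerate Brownian
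motion. Brownian motion stays in any tube around a linear path with positive
probability. By the portmanteau theorem and compactness, there is
$p_0=p_0(d)\in(0,1)$ such that
\begin{equation}\label{tube}
\Pp^0\big(|X_t-\lambda tv|<h\text{ for all }t\le1/\lambda\big)\ge p_0,
\qquad|v|\le2h.
\end{equation}

\emph{Step 2: the potential.} Let $L=\lceil\delta\log\lambda\rceil$, so that
$L\ell\to0$. Define the \emph{wells}
$$I_i=[a_i,a_i+L\ell],\qquad a_i=R_{n-1}+4+i\big(1+(L-1)\ell\big),\qquad
0\le i\le i_*,$$
where $i_*$ is the last index with $a_i\le R_n-4$. Thus
$i_*=(1-1/M+o(1))R_n$. The right end of $I_{i-1}$ is $a_i-1+\ell$, so a jump from
$I_i$ can reach $I_{i-1}$ only if it starts within $\ell$ of the left end of
$I_i$.

Set $V(x)=W(R_n)$ if $|x|$ lies in a well belonging to a large active $n$, and
$V(x)=|x|^N$ otherwise. As $N>b$, this radial potential satisfies \eqref{VW}.

\emph{Step 3: a lower bound for $\phi$.} Let
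$\uphi(a)=\inf\{\phi(x):||x|-a|\le h\}$. Suppose that
$a\in[a_i+4h,a_i+L\ell-3h]$ and $||x|-a|\le h$. Apply \eqref{tube} with
$v=(a-h)\hat x-x$. On that event the path from $x$ keeps its modulus in $I_i$ and
ends in $B((a-h)\hat x,h)$. Since $\phi\ge T_{1/\lambda}^V\phi$,
\begin{equation}\label{walk}
\uphi(a)\ge(p_0/e)\,\uphi(a-h).
\end{equation}

Next let $i\ge1$, $||x|-a_i-3h|\le h$ and $U=B(x,h)$. By \eqref{tube},
$G_U1(x)\ge p_0/(e\lambda)$. For $z\in U$ consider the points $y=r\hat z+y'$ with
$$y'\perp\hat z,\qquad|y'|^2\le h,\qquad a_i-1+6h\le r\le a_i-1+7h.$$
They fill a volume $c\ell^{(d+1)/2}$ outside $U$. They satisfy
$|y-z|^2\le(1-h)^2+h\le1$ and $||y|-(a_i-1+7h)|\le h$. Since
$a_i-1+7h=a_{i-1}+L\ell-3h$, \eqref{step} gives
$$\uphi(a_i+3h)\ge cA^{-1}\uphi(a_{i-1}+L\ell-3h).$$
Now apply \eqref{walk} $10L-6$ times. With $C_2=11\log(e/p_0)$, we obtain
$$\uphi(a_i+3h)\ge A^{-1}\lambda^{-C_2\delta}\,\uphi(a_{i-1}+3h).$$

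We bound $\uphi(a_0+3h)\ge m(R_{n-1}+5)$ by \eqref{crude}. Since
$R_n-6<a_{i_*}\le R_n-4$, a bounded number of applications of \eqref{chain}, the
first with $E$ a ball of radius $h$, gives
$\phi(x)\ge R_n^{-C}\uphi(a_{i_*}+3h)$ for $R_n-1\le|x|\le R_n$. For such $x$,
therefore,
\begin{equation}\label{low}
\log\frac1{\phi(x)}\le i_*(\log A+C_2\delta\log\lambda)+
\Big(\frac{2N+5}M+o(1)\Big)R_n\log R_n.
\end{equation}

\emph{Step 4: a supersolution.} Let $K=\eta/\delta$. Choose smooth functions
$\chi_i,\omega_i$ such that
\begin{itemize}
\item $0\le\chi_i\le1$, $\chi_i=1$ on $[a_i-\ell,a_i+(L+1)\ell]$, and $\chi_i=0$
outside $[a_i-2\ell,a_i+(L+2)\ell]$;
\item $\omega_i\ge0$ has integral $1$ and is supported in
$[a_i+(L+1)\ell,a_i+(L+2)\ell]$;
\item $|\chi_i'|+\omega_i\le C/\ell$ and $|\omega_i'|\le C/\ell^2$.
\end{itemize}
Define
$$\psi(x)=e^{-g(|x|)},\qquad
g(r)=\int_0^r\sum_{i=0}^{i_*}\Big(\frac K\ell\chi_i(t)+\omega_i(t)\log A\Big)dt.$$
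Then $\psi\in C_b^2(\R^d)$ and $\psi=1$ on $\{|x|\le R_{n-1}\}$. On
$\{|x|\ge R_n-1\}$ it is constant, and there
\begin{equation}\label{up}
\log\psi\le-i_*(\log A+\eta\log\lambda).
\end{equation}
Let
$$\mathcal L\psi(x)=\int\big(\psi(x+z)-\psi(x)-
\langle\nabla\psi(x),z\rangle\I_{\{|z|\le\ell\}}\big)\nu(z)\,dz$$
be the generator of $X$. By symmetry of $\nu$, the cut-off $\ell$ may be replaced
by $1$. We claim that, with $C_4$ independent of $n$,
\begin{equation}\label{sup}
\mathcal L\psi\le(V+C_4\lambda)\psi\quad\text{on }\{|x|>R_{n-1}\}.
\end{equation}
Constants in this step may depend on $K$. For $|x|\in I_i$ we split the integral
into three ranges.

(a) $|z|\le\ell$. Here $g$ is affine with slope $K/\ell$ on the relevant radii,
so $|\nabla^2\psi|\le C\ell^{-2}\psi(x)$ on $B(x,\ell)$. By \eqref{nu}, the
contribution is at most $C\lambda\psi(x)$.

(b) $|z|>\ell$ and $|x+z|\ge a_i-1+3\ell$. Only $\chi_i$ can contribute
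positively to $g(|x|)-g(|x+z|)$. So
$\psi(x+z)\le e^{K(L+4)}\psi(x)\le C\lambda^\eta\psi(x)$. By \eqref{nu}, the
contribution is at most $C\lambda^{1-\eta}\psi(x)$.

(c) $|z|\le1$ and $|x+z|<a_i-1+3\ell$. Then $|x|<a_i+3\ell$ and
$|x+z|\ge a_i-1$, so $\psi(x+z)\le e^{8K}A\psi(x)$. Also
$\langle\hat x,z\rangle<-1+3\ell$, and this cap of the unit ball has
$\nu$-measure at most $C\ell^{(d+1)/2}$. The contribution is at most
$C\lambda\psi(x)$.

This proves \eqref{sup} in the wells. For $|x|>R_n$ we have
$\mathcal L\psi(x)=0$. At the remaining points, an interval of radii of length
$2$ meets the supports of at most four pairs $\chi_i,\omega_i$. So
$$\mathcal L\psi(x)\le C\sup_{B(x,1)}|\nabla^2\psi|
\le C\ell^{-2}(\log\lambda)^2(A\lambda^\eta)^4\psi(x)\le\lambda^{C_3}\psi(x)$$
for large $n$, where $C_3\ge1$ depends only on $d$ and $b_1$. Fix $N=bC_3+1$. At
these points $V(x)\ge R_{n-1}^N\ge\lambda^{C_3}$ for large $n$. This proves
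\eqref{sup}.

\emph{Step 5: conclusion.} Let $\sigma=\sigma_{R_{n-1}}$. By \eqref{sup} and
It\^o's formula, $\Ee^x[e_V(\sigma)e^{-C_4\lambda\sigma}]\le\psi(x)$. Fix
$$\delta=\frac\eta{2C_2},\qquad M=\frac{8(2N+5)}\eta.$$
We have $\log\lambda\ge\log R_n$ and $i_*\ge(3/4+o(1))R_n$. By \eqref{doob},
\eqref{low} and \eqref{up}, for $R_n-1\le|x|\le R_n$,
$$\log\tE^xe^{-(C_4\lambda+\lambda_1)\sigma}\le\log\frac{\psi(x)}{\phi(x)}
\le-\frac\eta2i_*\log\lambda+\Big(\frac\eta8+o(1)\Big)R_n\log R_n
\le-\frac\eta8R_n\log R_n.$$
Jensen's inequality gives
$$\tE^x\sigma_{R_{n-1}}\ge c\,\frac{R_n\log R_n}{W(R_n)},\qquad
R_n-1\le|x|\le R_n.$$
No jump is longer than $1$. So the process started outside $\{|y|\le R_n\}$
enters this ball at a point of $\{R_n-1\le|y|\le R_n\}$. By the strong Markov
property, for every $R$,
$$\tE^x\sigma_R\ge c\sum\frac{R_n\log R_n}{W(R_n)},$$
where the sum is over large active $n$ with $R\le R_{n-1}$ and $R_n<|x|$. By the
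choice of $s$, this tends to infinity with $|x|$. By Theorem \ref{crit}(2),
\eqref{IU} fails at every $t>0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{exit}]
If $\alpha_1=\alpha_2$, the exit time bound is \cite[Theorem 2.1]{BKK}. For
$\alpha_1<\alpha_2$ a bound of this kind is stated in \cite[Lemma 3.1]{CW}. The
constant $L(z_0,r)$ of \cite{BKK} can be infinite in that case, so we give the
argument, following the proof in \cite{BKK}.

For $0<\delta\le1$, let $\mathcal E_\delta$ be the form with kernel
$J\I_{\{|x-y|\le\delta\}}$, and let $p_\delta$ be its heat kernel. By \eqref{J1}
and the fractional Nash inequality,
$$\|f\|_2^{2+2\alpha_1/d}\le
C\big(\mathcal E_\delta(f,f)+\delta^{-\alpha_1}\|f\|_2^2\big)
\|f\|_1^{2\alpha_1/d}.$$
Since $\mathcal E_1\le\mathcal E$, this gives $p(t,x,y)\le Ct^{-d/\alpha_1}$ for
$t\le1$; see \cite{CKS}. Davies' method \cite[Theorem 3.25]{CKS}, applied with
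bounded $u$-Lipschitz weights, gives for every $u>0$ and almost all $x,y$
$$p_\delta(t,x,y)\le Ct^{-d/\alpha_1}
\exp\big(Ct\delta^{-\alpha_1}-u|x-y|+Ct\delta^{-\alpha_2}e^{3u\delta}\big).$$
Let $t\le r^4/2$. Take $\delta=r/(36(1+d/\alpha_1))$ and choose $u$ by
$e^{3u\delta}=t^{-1/2}$. Then
$p_\delta(t,x,y)\le Ct^{-d/\alpha_1}t^{|x-y|/(6\delta)}$, and so
$$\int_{|y-x|>r/3}p_\delta(t,x,y)\,dy\le Ct.$$
Jumps longer than $\delta$ have intensity at most $C\delta^{-\alpha_2}$. Adding
them by Meyer's construction \cite[Section 3]{BBCK}, we get
$$\Pp^x(|X_t-x|>r/3)\le Ctr^{-4}$$
for almost every $x$. By (A1) and Fatou's lemma this holds for every $x$, and for
$t>r^4/2$ it is trivial. Finally, the strong Markov property gives
\[
\Pp^x(\tau_{B(x,r)}\le t)\le2\sup_{y\in\R^d,\ s\le2t}\Pp^y(|X_s-y|>r/3)
\le Ctr^{-4}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} Agmon, S.: \emph{Lectures on Exponential Decay of Solutions of
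Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BBCK} Barlow, M.T., Bass, R.F., Chen, Z.-Q. and Kassmann, M.: Non-local
Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.}
\textbf{361} (2009), 1963--1999.

\bibitem{BB} Bass, R.F. and Burdzy, K.: Lifetimes of conditioned diffusions,
\emph{Probab. Theory Relat. Fields} \textbf{91} (1992), 405--443.

\bibitem{BKK} Bass, R.F., Kassmann, M. and Kumagai, T.: Symmetric jump
processes: localization, heat kernels, and convergence, \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} \textbf{46} (2010), 59--71.

\bibitem{BoKK} Bogdan, K., Kulczycki, T. and Kwa\'snicki, M.: Estimates and
structure of $\alpha$-harmonic functions, \emph{Probab. Theory Relat. Fields}
\textbf{140} (2008), 345--381.

\bibitem{CC} Cao, S. and Chen, Z.-Q.: Uniform boundary Harnack principle for
non-local operators on metric measure spaces, arXiv:2410.20719.

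\bibitem{CKS} Carlen, E.A., Kusuoka, S. and Stroock, D.W.: Upper bounds for
symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{23} (1987), 245--287.

\bibitem{CKW} Chen, X., Kim, P. and Wang, J.: Intrinsic ultracontractivity and
ground state estimates of non-local Dirichlet forms on unbounded open sets,
\emph{Comm. Math. Phys.} \textbf{366} (2019), 67--117.

\bibitem{CW} Chen, X. and Wang, J.: Intrinsic ultracontractivity of Feynman-Kac
semigroups for symmetric jump processes, \emph{J. Funct. Anal.} \textbf{270}
(2016), 4152--4195. Statement numbers refer to arXiv:1403.3486.

\bibitem{CW2} Chen, X. and Wang, J.: Intrinsic contractivity of Feynman-Kac
semigroups for symmetric jump processes with infinite range jumps,
arXiv:1501.06128.

\bibitem{CK} Chen, Z.-Q. and Kumagai, T.: Heat kernel estimates for stable-like
processes on $d$-sets, \emph{Stoch. Proc. Appl.} \textbf{108} (2003), 27--62.

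\bibitem{CS} Chen, Z.-Q. and Song, R.: Intrinsic ultracontractivity, conditional
lifetimes and conditional gauge for symmetric stable processes on rough domains,
arXiv:math/9809180.

\bibitem{DS} Davies, E.B. and Simon, B.: Ultracontractivity and the heat kernel
for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.}
\textbf{59} (1984), 335--395.

\bibitem{JS} Jacod, J. and Shiryaev, A.N.: \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, Berlin, 2003.

\bibitem{KK} Kaleta, K. and Kulczycki, T.: Intrinsic ultracontractivity for
Schr\"odinger operators based on fractional Laplacians, \emph{Potential Anal.}
\textbf{33} (2010), 313--339.

\bibitem{KKL} Kaleta, K., Kwa\'snicki, M. and L\H{o}rinczi, J.: Contractivity
and ground state domination properties for non-local Schr\"odinger operators,
\emph{J. Spectr. Theory} \textbf{8} (2018), 165--189.

\bibitem{KL} Kaleta, K. and L\H{o}rinczi, J.: Pointwise eigenfunction estimates
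and intrinsic ultracontractivity-type properties of Feynman-Kac semigroups for a
class of L\'evy processes, \emph{Ann. Probab.} \textbf{43} (2015), 1350--1398.

\bibitem{KSch} Kaleta, K. and Schilling, R.L.: Progressive intrinsic
ultracontractivity and heat kernel estimates for non-local Schr\"odinger
operators, arXiv:1903.12004.

\bibitem{KRS} Kulczycki, T., Ryznar, M. and Sztonyk, K.: Ground states of
Feynman-Kac operators for L\'evy-type processes, arXiv:2612.14863.

\bibitem{KS} Kulczycki, T. and Siudeja, B.: Intrinsic ultracontractivity of the
Feynman-Kac semigroup for relativistic stable processes, \emph{Trans. Amer.
Math. Soc.} \textbf{358} (2006), 5025--5057.

\bibitem{Kw} Kwa\'snicki, M.: Intrinsic ultracontractivity for stable semigroups
on unbounded open sets, \emph{Potential Anal.} \textbf{31} (2009), 57--77.

\end{thebibliography}
\end{document}
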